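# A short proof of the determinantal formula in harmonic analysis on the infinite-dimensional unitary group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Olshanski proved that the spectral measures of a four-parameter family of characters of $U(\infty)$ are determinantal point processes, with a kernel built from the Gauss hypergeometric function. We give a short proof of their theorem for all admissible parameters.

The analytic problem is to find the asymptotics of certain discrete orthogonal polynomials, partly in a zone of rapid oscillation. We express the lattice kernel through finite differences of three functions that do not depend on $N$, and expand these functions in partial fractions. The limit can then be taken term by term. No Riemann–Hilbert problem and no identity for ${}_3F_2$ series is needed.

**Contents.** Introduction. 1. ZW-measures and the hypergeometric kernel. 2. The correlation kernel on the lattice. 3. Asymptotics. 4. The hypergeometric form of the limit. 5. The correlation kernel of the process $\mathcal P$.

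## Introduction

**(a) Preface.** Every character of the group $U(\infty)=\bigcup U(N)$ is a mixture of extreme characters, and the mixing measure is called its spectral measure. Olshanski [Ol] constructed characters $\chi_{z,z',w,w'}$ whose representations play the role of the regular representation, and asked for their spectral measures. Borodin and Olshanski found the answer [BO, Theorem 10.1]. Read as a random configuration of points in $\mathbb R\setminus\{\pm\frac12\}$, the spectral measure is a determinantal process with an explicit kernel. We restate this result as Theorem 1.2 and reprove it.

**(b) Where the difficulty lies.** The restriction of the character to $U(N)$ defines an $N$-point ensemble on $\mathbb Z$, attached to the orthogonal polynomials of Askey [As] and Lesky [Les]. Almost all the sites $0,\dots,N-1$ are occupied. The limit process is formed by the holes in this interval and the particles outside it. Inside the interval the polynomials oscillate on the scale of the lattice, and the density of holes is a small difference of two numbers close to 1.

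The proof in [BO, §§5–10 and Appendix] represents the particles and holes as an $L$-ensemble and passes to a discrete Riemann–Hilbert problem. A solution is proposed in terms of nonterminating ${}_3F_2$ series. It is then verified, and put in a form that has a limit, by a chain of Thomae–Whipple transformations.

**(c) The method.** Put $n=N-1$ and let $\nabla$ be the backward difference. By the Rodrigues formula, the weight times the $n$th polynomial is $\nabla^ng$, where $g$ is the weight for $N=1$. We leave this expression unexpanded. Up to gamma factors, the whole kernel, diagonal included, is then obtained by applying the operator

$$T_nh=\frac{\nabla^nh}{\nabla^n\zeta^{-1}}$$

to three fixed functions $h(\zeta)$ and to their products with $\zeta$.

In the scaling limit $T_n$ turns a simple fraction $1/(\zeta-a)$ into a power function. A partial fraction expansion of $h$ therefore turns into a power series, which is the Gauss series. One elementary inequality justifies the limit, both inside and outside the interval.

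**(d) Connection with previous work.** The closest work is [BO], which contains the only earlier proof that we know. Cuenca [Cu] follows the same route for the $BC$ analog, with ${}_4F_3$ series. Gorin and Olshanski [GO] take a direct limit of the Christoffel–Darboux kernel in a $q$-analog, where no passage to holes is needed. For the infinite symmetric group a shorter derivation is given in [BOS].

We use no result of [BO], but we keep several of its ideas: the passage to holes, the interpolation of lattice values by nonoscillating Cauchy transforms, and analytic continuation in the parameters. The complementation principle is due to Kerov, see [BOO, §A.3]. Kernels for holes are also studied in [B] and [BKMM]. The Rodrigues formula, which appears in [BO, §7], and the Wronskian identity for functions of the second kind are classical [NSU]. Summation with the cotangent is Dougall's method, and the limit of $T_n$ is related to the inversion formulas for the Hausdorff moment problem [Wi]. Our contribution is the reduction of the kernel to $T_n$ and the resulting treatment of the limit.

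**(e) Organization of the paper.** Section 1 states the theorem and the facts that we quote. Section 2 computes the lattice kernel, and Section 3 finds its asymptotics. Section 4 matches the limit with the formulas of the theorem. Section 5 completes the proof.

## 1. ZW-measures and the hypergeometric kernel

**(a) The measures $P_N$.** Consider pairs $(z,z')$ of three kinds:

- $z'=\bar z\notin\mathbb R$;
- $m<z,z'<m+1$ for an integer $m$;
- one of $z,z'$ is an integer $m$, and the other is real and exceeds $m-1$. Such a pair is called degenerate of index $m$.

Put $\Sigma=z+z'+w+w'$. The quadruple $(z,z',w,w')$ is *admissible* if both $(z,z')$ and $(w,w')$ are of these kinds and $\Sigma>-1$. When both pairs are degenerate, their indices must also have a nonnegative sum.

Throughout, $n=N-1$ and

$$f_n(\zeta)=\frac1{\Gamma(z+n+1-\zeta)\,\Gamma(z'+n+1-\zeta)\,\Gamma(w+1+\zeta)\,\Gamma(w'+1+\zeta)},\qquad g=f_0 .$$

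For a signature $\lambda=(\lambda_1\ge\dots\ge\lambda_N)\in\mathbb Z^N$ put $l_i=\lambda_i+N-i$ and

$$P_N(\lambda)=\mathrm{const}_N\prod_{i<j}(l_i-l_j)^2\prod_{i=1}^Nf_n(l_i).\tag{1.1}$$

For admissible parameters $f_n\ge0$ on $\mathbb Z$, and (1.1) defines a probability measure. The character $\chi=\chi_{z,z',w,w'}$ is the one whose restriction to each $U(N)$ is the mixture of the normalized irreducible characters with weights $P_N(\lambda)$; see [Ol, §7]. For $N=1$ the normalization is Dougall's sum [Er, 1.4(1)]:

$$D:=\sum_{t\in\mathbb Z}g(t)=\frac{\Gamma(\Sigma+1)}{\Gamma(z+w+1)\Gamma(z+w'+1)\Gamma(z'+w+1)\Gamma(z'+w'+1)}.$$

It is positive for admissible parameters.

**(b) The process $\mathcal P$.** The extreme characters are indexed by the space $\Omega$ of collections $\omega=(\alpha^\pm,\beta^\pm,\delta^\pm)$, with the product topology. Here $\alpha^\pm,\beta^\pm$ are nonincreasing nonnegative sequences, $\sum_i(\alpha^\pm_i+\beta_i^\pm)\le\delta^\pm<\infty$, and $\beta_1^++\beta_1^-\le1$. Let $P$ be the spectral measure of $\chi$ on $\Omega$.

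Let $\lambda^+,\lambda^-$ be the Young diagrams formed by the positive and the negative entries of $\lambda$. Define $\omega_N(\lambda)\in\Omega$ by

$$\alpha_i^\pm=\frac{\lambda^\pm_i-i+\frac12}N,\qquad \beta_i^\pm=\frac{(\lambda^\pm)'_i-i+\frac12}N,\qquad \delta^\pm=\frac{|\lambda^\pm|}N .$$

Here the prime denotes transposition, $i$ runs over the diagonal boxes of $\lambda^\pm$, and the remaining coordinates are zero. The following result holds for every character of $U(\infty)$.

**Theorem 1.1** [Ol, Theorem 10.2]. *The images of $P_N$ under $\omega_N$ converge weakly to $P$.*

Split $\mathfrak X=\mathbb R\setminus\{\pm\frac12\}$ into the inner interval $I_0=(-\frac12,\frac12)$ and the outer intervals $I_-=(-\infty,-\frac12)$, $I_+=(\frac12,\infty)$. Put

$$\mathcal C(\omega)=\{\tfrac12+\alpha_i^+\}\sqcup\{\tfrac12-\beta_i^+\}\sqcup\{-\tfrac12-\alpha_i^-\}\sqcup\{-\tfrac12+\beta_i^-\},$$

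deleting the points equal to $\pm\frac12$. The point process $\mathcal P$ on $\mathfrak X$ is the image of $P$ under $\mathcal C$.

**(c) The kernel.** Write $F={}_2F_1$ and

$$u=\frac{x+\frac12}{x-\frac12},\qquad \varrho(x)=|x-\tfrac12|^{z+z'}|x+\tfrac12|^{w+w'},$$

$$C_+=\frac{\sin\pi z\sin\pi z'}{\pi^2},\qquad C_-=\frac{\sin\pi w\sin\pi w'}{\pi^2},\qquad C_0=1 .$$

On $I_\pm$ define

$$R_{\rm out}=u^{w'}F\Big(z+w',z'+w';\Sigma;\frac1{\frac12-x}\Big),$$

$$S_{\rm out}=\frac{1}{D\,\Gamma(\Sigma+2)}\,\frac{u^{w'}}{x-\frac12}\,F\Big(z+w'+1,z'+w'+1;\Sigma+2;\frac1{\frac12-x}\Big).$$

On $I_0$ define

$$R_{\rm in}=-\frac{\sin\pi z'}{\pi D}\,\frac{\Gamma(z-z')\,(\frac12+x)^{-w}(\frac12-x)^{-z}}{\Gamma(z+w+1)\Gamma(z+w'+1)}\,F(z'+w'+1,-z-w;z'-z+1;\tfrac12-x)+(z\leftrightarrow z'),$$

$$S_{\rm in}=-\frac{\Gamma(\Sigma)\sin\pi z'}{\pi}\,\frac{\Gamma(z-z')\,(\frac12+x)^{-w}(\frac12-x)^{-z}}{\Gamma(z+w)\Gamma(z+w')}\,F(z'+w',1-z-w;z'-z+1;\tfrac12-x)+(z\leftrightarrow z').$$

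The symbol $(z\leftrightarrow z')$ stands for the preceding term with $z$ and $z'$ interchanged. Finally, put

$$(A,B,\psi,\sigma)=\begin{cases}(S_{\rm out},\,R_{\rm out},\,C_\pm/\varrho,\,+1)&\text{on }I_\pm,\\ (R_{\rm in},\,S_{\rm in},\,\varrho,\,-1)&\text{on }I_0.\end{cases}$$

**Theorem 1.2** (Borodin–Olshanski). *For all admissible parameters and all $m\ge1$, the $m$th correlation function of $\mathcal P$ with respect to Lebesgue measure is $\det[K(x_i,x_j)]_{i,j=1}^m$, where*

$$K(x,y)=\sigma(x)\sqrt{\psi(x)\psi(y)}\;\frac{B(x)A(y)-A(x)B(y)}{x-y}.\tag{1.2}$$

*On the diagonal the fraction is defined by continuity.*

Written out for $x,y$ inner or outer, (1.2) gives the four blocks of [BO, Theorem 10.1].

*Singularities.* The formulas for $A$ and $B$ have poles at $\Sigma=0$ and, term by term, at $z-z'\in\mathbb Z$. We will prove that the fraction in (1.2) extends holomorphically to all parameters with $\Re\Sigma>-1$ and $D\ne0$. The theorem refers to this extension.

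**(d) Classical formulas.** Besides Euler's reflection formula we use three facts [Er, 1.18(4), 2.1.4(22), 2.10(2)]. The first is

$$\Gamma(\zeta+a)/\Gamma(\zeta)\sim\zeta^a\qquad(\zeta\to\infty,\ \Re\zeta\ge0),\tag{1.3}$$

uniformly for bounded $a$. The other two are

$$F(a,b;c;\xi)=(1-\xi)^{-a}F\Big(a,c-b;c;\frac{\xi}{\xi-1}\Big)\qquad(\xi<1),\tag{1.4}$$

$$\frac{F(a,b;c;1/\xi)}{\Gamma(c)}=\frac{\Gamma(b-a)\,(-\xi)^a}{\Gamma(b)\Gamma(c-a)}F(a,a-c+1;a-b+1;\xi)+(a\leftrightarrow b)\qquad(\xi<0,\ a-b\notin\mathbb Z).\tag{1.5}$$

## 2. The correlation kernel on the lattice

**(a) Three functions.** For $\Re\Sigma>-1$ put

$$h_+(\zeta)=\frac{\pi^2g(\zeta)}{\sin\pi(\zeta-z)\sin\pi(\zeta-z')}=\frac{\Gamma(\zeta-z)\Gamma(\zeta-z')}{\Gamma(\zeta+w+1)\Gamma(\zeta+w'+1)},$$

$$h_-(\zeta)=\frac{\pi^2g(\zeta)}{\sin\pi(\zeta+w)\sin\pi(\zeta+w')},\qquad h_0(\zeta)=\sum_{t\in\mathbb Z}\frac{g(t)}{\zeta-t}.$$

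A star will denote the interchange $(z,z')\leftrightarrow(w,w')$. Then

$$f_n^*(\zeta)=f_n(n-\zeta),\qquad h_\pm^*(\zeta)=h_\mp(-\zeta),\qquad h_0^*(\zeta)=-h_0(-\zeta).\tag{2.1}$$

Applying (1.3) to $h_+$ in the right half-plane and to $h_-$ in the left one, we get

$$|g(\zeta)|\le\mathrm{const}\,(1+|\zeta|)^{-\Re\Sigma-2}e^{2\pi|\Im\zeta|},\qquad\zeta\in\mathbb C,\tag{2.2}$$

locally uniformly in the parameters. Since $f_n$ is $g$ with $z,z'$ increased by $n$, we have $f_n(t)=O(|t|^{-\Re\Sigma-2-2n})$ on $\mathbb Z$.

Let $\nabla h(\zeta)=h(\zeta)-h(\zeta-1)$ and

$$e_n(\zeta)=\nabla^n\frac1\zeta=\frac{(-1)^nn!}{\zeta(\zeta-1)\cdots(\zeta-n)},\qquad T_nh=\frac{\nabla^nh}{e_n}.$$

From now on $x$ and $\zeta$ are related by $\zeta=\frac n2+Nx$. For complex $x$ with $\Re x\in I_\epsilon$, where $\epsilon\in\{-,0,+\}$, set

$$U_n(x)=(T_nh_\epsilon)(\zeta),\qquad V_n(x)=\big(T_n(\zeta h_\epsilon)\big)(\zeta),\qquad W_n(x,y)=\frac{V_n(x)U_n(y)-U_n(x)V_n(y)}{x-y}.$$

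Let $\Pi=\{x\in\mathbb C:\Re x\ne\pm\frac12\}$. On any compact part of $\Pi\times\{\Re\Sigma>-1\}$, the functions $U_n,V_n$ are holomorphic in $x$ and the parameters once $n$ is large. For $\epsilon=\pm$ the poles of the gamma functions are out of range. For $\epsilon=0$ the simple poles at $\zeta=0,\dots,n$ are cancelled by those of $e_n$.

In the rest of this section the parameters are admissible and $n\ge1$.

**(b) The Christoffel–Darboux kernel.** Define $p,\tilde p,k,\kappa$ by

$$\nabla^ng=f_np,\qquad\nabla^n(\zeta g)=f_n\tilde p,\qquad k(\zeta,t)=\frac{\tilde p(\zeta)p(t)-p(\zeta)\tilde p(t)}{\zeta-t},\qquad\kappa=n!\,(\Sigma+1)_nD .$$

**Proposition 2.1.** *The functions $p,\tilde p$ are polynomials of degrees $n$ and $n+1$. For every polynomial $v$ of degree at most $n$,*

$$\sum_{t\in\mathbb Z}k(\zeta,t)\,v(t)f_n(t)=\kappa\,v(\zeta).\tag{2.3}$$

*Proof.* For any $v$ we have

$$\nabla(f_{j-1}v)=f_j\cdot\big[(\zeta-z-j)(\zeta-z'-j)\,v(\zeta)-(\zeta+w)(\zeta+w')\,v(\zeta-1)\big].$$

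If $v$ is monic of degree $d$, the bracket has leading term $(d-\Sigma-2j)\zeta^{d+1}$. Induction gives the degrees of $p,\tilde p$, and shows that the leading coefficient of $\tilde p$ is $(-1)^n(\Sigma+1)_n$.

It also shows that $\nabla^jg=O(|t|^{-\Sigma-2-j})$ and $\nabla^j(tg)=O(|t|^{-\Sigma-1-j})$ on $\mathbb Z$. Summing by parts $n$ times, with boundary terms $O(|t|^{-\Sigma-1})\to0$, we obtain

$$\sum_t t^jp\,f_n=\sum_t t^j\tilde p\,f_n=0\quad(0\le j<n),\qquad\sum_tt^np\,f_n=(-1)^nn!\,D.\tag{2.4}$$

Now write

$$k(\zeta,t)=\frac{\tilde p(\zeta)-\tilde p(t)}{\zeta-t}\,p(t)-\frac{p(\zeta)-p(t)}{\zeta-t}\,\tilde p(t).$$

As polynomials in $t$, the two fractions have degrees $n$ and $n-1$, and the first has the same leading coefficient as $\tilde p$. So (2.4) gives (2.3) for $v=1$.

For general $v$, the product $k(\zeta,t)(v(t)-v(\zeta))$ is a combination of $p(t)$ and $\tilde p(t)$ whose coefficients are polynomials in $t$ of degree less than $n$. By (2.4) its sum against $f_n$ vanishes. ∎

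Thus $k/\kappa$ is the reproducing kernel of the polynomials of degree at most $n$ in $\ell^2(\mathbb Z,f_n)$. An $N$-point ensemble of the form (1.1) is determinantal, and its kernel is this reproducing kernel times the square roots of the weight [Me, §5.2]. So the configuration $\{l_1,\dots,l_N\}$ has correlation kernel

$$K^{\rm CD}(s,t)=\kappa^{-1}\sqrt{f_n(s)f_n(t)}\;k(s,t).$$

**(c) Particles and holes.** Let $\mathcal C_N=\mathcal C(\omega_N(\lambda))$, where $\lambda$ has law $P_N$. For a Young diagram $\nu$, the sets $\{\nu_i-i\}$ and $\{i-1-\nu_i'\}$ are complementary in $\mathbb Z$ [Ma, I.(1.7)]. Hence the symmetric difference of $\{\nu_i-i\}$ and $\mathbb Z_{<0}$ consists of the numbers $\nu_i-i$ and $i-1-\nu'_i$, with $i$ running over the diagonal boxes.

Apply this to $\lambda^+$ and, after the reflection $t\mapsto n-t$, to $\lambda^-$. It follows that $\mathcal C_N$ is the image of

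$$\{l_1,\dots,l_N\}\,\triangle\,\{0,\dots,n\}$$

under $t\mapsto x=(t-\frac n2)/N$. Denote by $\mathfrak X_N$ the image of $\mathbb Z$ under this map, and put

$$M(x)=\frac{\Gamma(\Sigma+1)}D\,C_\epsilon\,\varrho(x),\qquad x\in I_\epsilon .$$

**Proposition 2.2.** *Let $J\subset\mathfrak X$ be compact. For large $n$ there are functions $M_n$ on $J\cap\mathfrak X_N$, with $M_n-M\to0$ uniformly, such that for distinct $x_1,\dots,x_m\in J\cap\mathfrak X_N$*

$$\operatorname{Prob}\{x_1,\dots,x_m\in\mathcal C_N\}=N^{-m}\prod_{i=1}^mM_n(x_i)\cdot\det[\sigma(x_i)W_n(x_i,x_j)]_{i,j=1}^m .\tag{2.5}$$

*Proof.* By inclusion–exclusion and linearity of the determinant in its rows, the symmetric difference is determinantal. Its kernel $K_N(s,t)$ equals $K^{\rm CD}(s,t)$ for $s\notin[0,n]$, and $\delta_{st}-K^{\rm CD}(s,t)$ for $s\in[0,n]$.

In this proof we regard $U_n,V_n$ as functions of $\zeta$. We will find a function $\mu$ such that

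$$p=\mu U_n,\qquad\tilde p=\mu V_n\tag{2.6}$$

at the lattice points over $J$, and we will take $M_n=\mu^2f_n/\kappa$. For $s\ne t$, corresponding to $x\ne y$, relation (2.6) gives

$$K_N(s,t)=\frac{\sigma(x)}{N\kappa}\,\mu(s)\sqrt{f_n(s)}\;\mu(t)\sqrt{f_n(t)}\;W_n(x,y).\tag{2.7}$$

Once this is checked for $s=t$ too, (2.5) follows.

*Outer points.* The ratio $h_\pm/g$ has period 1, so it commutes with $\nabla$. Hence (2.6) holds with $\mu=e_ng/(h_\pm f_n)$, identically in $\zeta$. This gives (2.7) on the diagonal as well. Over $I_+$, the reflection formula yields

$$\mu=e_n\,\frac{\Gamma(\zeta+w+1)\Gamma(\zeta+w'+1)}{\Gamma(\zeta-n-z)\Gamma(\zeta-n-z')},\qquad M_n=C_+\frac{n!^2}{\kappa}\,\frac{\Gamma(t-n)^2\,\Gamma(t+w+1)\Gamma(t+w'+1)}{\Gamma(t-n-z)\Gamma(t-n-z')\,\Gamma(t+1)^2}.$$

Over $I_-$, the formula for $M_n$ is obtained from this one by the star and $t\mapsto n-t$.

*Inner points.* Here $f_n(t)>0$ for large $n$. Since $\zeta h_0=D+\sum_t tg(t)/(\zeta-t)$, we have

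$$e_nU_n=\sum_t\frac{f_n(t)p(t)}{\zeta-t},\qquad e_nV_n=\sum_t\frac{f_n(t)\tilde p(t)}{\zeta-t}.\tag{2.8}$$

The residue of $e_n$ at $t$ is $(-1)^t\binom nt$. Comparing residues gives (2.6) with $\mu(t)=(-1)^t\binom nt/f_n(t)$. Thus

$$M_n=\frac{n!^2}{\kappa}\,\frac{\Gamma(n+1-t+z)\Gamma(n+1-t+z')\Gamma(t+1+w)\Gamma(t+1+w')}{\Gamma(n+1-t)^2\,\Gamma(t+1)^2}.$$

By (2.8), the case $v=1$ of (2.3) reads $\tilde pU_n-pV_n=\kappa/e_n$. Differentiate at $\zeta=t$ and use (2.6):

$$\frac{k(t,t)}{\mu}+\mu\,(V_nU_n'-U_nV_n')=\frac{\kappa}{\mu f_n}.$$

Multiplying by $\mu f_n/\kappa$, we get $1-K^{\rm CD}(t,t)=-M_n(V_n'U_n-U_n'V_n)$. This is (2.7) for $s=t$.

Finally, $\kappa\sim n!^2N^\Sigma D/\Gamma(\Sigma+1)$ by (1.3). Again by (1.3), each of the gamma quotients in the formulas for $M_n$ is asymptotic to $N^\Sigma\varrho(x)$, uniformly on $J$. ∎

## 3. Asymptotics

In this section the parameters are complex, with $\Re\Sigma>-1$. Call them *generic* if none of $z,z',z-z',w,w',w-w'$ is an integer. In that case $h_+$ has simple poles at $z-j$ and $z'-j$, $j\ge0$. Its residue at $z-j$ is

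$$r_j=\frac{\pi g(z-j)}{\sin\pi(z-z')}=\frac{\Gamma(z-z')}{\Gamma(z+w+1)\Gamma(z+w'+1)}\cdot\frac{(-z-w)_j(-z-w')_j}{j!\,(z'-z+1)_j}.\tag{3.1}$$

By (2.2), $\sum|r_j|<\infty$. For real $x>0$, $x\neq\frac12$, put

$$G_z(x)=|u|^z\sum_{j\ge0}r_ju^{-j},$$

and let $G_{z'}$ be the same function with $z$ and $z'$ interchanged.

**Proposition 3.1.** *The functions $U_n$ converge to a holomorphic function $U$, uniformly on compact subsets of $\Pi\times\{\Re\Sigma>-1\}$. On $\mathfrak X$ one has $U^*(-x)=-\sigma(x)U(x)$. For generic parameters,*

$$U=G_z+G_{z'}\ \text{ on }I_+,\qquad U=-\frac{\sin\pi z'}{\pi}G_z-\frac{\sin\pi z}{\pi}G_{z'}\ \text{ on }(0,\tfrac12).\tag{3.2}$$

*Proof.* Until the last step, the parameters range over a compact set of generic values. All bounds are uniform on it.

*Step 1: partial fractions.* Put $H_z(\zeta)=\sum_j r_j/(\zeta-z+j)$, and define $H_{z'}$ by the interchange. Take expanding circles that stay at a positive distance from $\mathbb Z$, $z+\mathbb Z$ and $z'+\mathbb Z$. By (2.2), both $h_+(\zeta)$ and $\cot(\pi\zeta)h_+(\zeta)$ tend to zero uniformly on them. By Cauchy's formula, each is the sum of its principal parts. Since $g=C_+h_+$ on $\mathbb Z$, this means

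$$h_+=H_z+H_{z'},\qquad \pi\cot(\pi\zeta)\,h_+=\frac{h_0}{C_+}+\pi\cot(\pi z)H_z+\pi\cot(\pi z')H_{z'} .$$

Eliminating $h_+$, we find

$$h_0=-\frac{\sin\pi z'}{\pi}\,\frac{\sin\pi(\zeta-z)}{\sin\pi\zeta}\,H_z+(z\leftrightarrow z').$$

*Step 2: applying $T_n$.* We have

$$\nabla^nH_z=\sum_jr_j\,e_n(\zeta-z+j)=e_n(\zeta-z)\,Y_n,\qquad Y_n=\sum_{j\ge0}r_j\,\frac{(\zeta-z-n)_j}{(\zeta-z+1)_j}.$$

The ratio of sines has period 1 and commutes with $\nabla$. Also

$$e_n(\zeta)=(-1)^nn!\,\frac{\Gamma(\zeta-n)}{\Gamma(\zeta+1)}=\frac{\pi\, n!}{\sin(\pi\zeta)\,\Gamma(\zeta+1)\Gamma(n+1-\zeta)}.$$

Therefore

$$T_nh_+=\frac{\Gamma(\zeta+1)\Gamma(\zeta-n-z)}{\Gamma(\zeta+1-z)\Gamma(\zeta-n)}\,Y_n+(z\leftrightarrow z'),\tag{3.3}$$

$$T_nh_0=-\frac{\sin\pi z'}{\pi}\,\frac{\Gamma(\zeta+1)\Gamma(n+1-\zeta)}{\Gamma(\zeta+1-z)\Gamma(n+1-\zeta+z)}\,Y_n+(z\leftrightarrow z').\tag{3.4}$$

*Step 3: the limit for $\Re x\ge0$.* With $\eta=Nx-z+\frac12$,

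$$\frac{(\zeta-z-n)_j}{(\zeta-z+1)_j}=\prod_{i=0}^{j-1}\frac{\eta+i-N/2}{\eta+i+N/2}.$$

A factor with $i\ge|z|$ has modulus at most 1, because $\Re(\eta+i)\ge0$. Each of the other factors has modulus at most 5 once $N\ge4|z|$. So the product is bounded by $5^{|z|+1}$ for all $j$.

For fixed $j$ the product tends to $u^{-j}$. Since $\sum|r_j|<\infty$, we get $Y_n\to\sum r_ju^{-j}$, uniformly on compact subsets of the *closed* half-plane $\Re x\ge0$.

By (1.3), the gamma quotient in (3.3) tends to $u^z$ for $\Re x>\frac12$, and the one in (3.4) tends to $(-u)^z$ for $|\Re x|<\frac12$. Hence $U_n$ converges uniformly on compact subsets of $\Pi\cap\{\Re x\ge0\}$, and (3.2) holds.

*Step 4: reflection.* We have $e_n(n-\zeta)=(-1)^{n+1}e_n(\zeta)$. So $T_n$ sends the function $h(-\zeta)$ to $-(T_nh)(n-\zeta)$. By (2.1), $U_n^*(-x)=U_n(x)$ in the strip $|\Re x|<\frac12$, and $U_n^*(-x)=-U_n(x)$ outside it. This gives the convergence for $\Re x\le0$ and the stated symmetry. The two closed half-planes cover $\Pi$.

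*Step 5: arbitrary parameters.* Given any quadruple with $\Re\Sigma>-1$, consider the circle

$$(z+\varepsilon,\ z'+2\varepsilon,\ w+\varepsilon,\ w'+2\varepsilon),\qquad|\varepsilon|=\varepsilon_0 .$$

For small $\varepsilon_0$ it consists of generic quadruples, and so do the circles with nearby centers. Since $U_n$ is holomorphic in $\varepsilon$, the maximum principle carries uniform convergence from the circles to their centers. ∎

Put $\theta=(\frac14-x^2)\dfrac d{dx}=u\dfrac d{du}$.

**Corollary 3.2.** *We have $V_n\to\theta U$ locally uniformly on $\Pi$. Consequently, uniformly on compact subsets of $\mathfrak X\times\mathfrak X$,*

$$W_n(x,y)\to W(x,y):=\frac{\theta U(x)\,U(y)-U(x)\,\theta U(y)}{x-y}.$$

*Proof.* The Leibniz rule for differences gives

$$\nabla^n(\zeta h)=\zeta\,(\nabla^{n-1}h)(\zeta)+(n-\zeta)\,(\nabla^{n-1}h)(\zeta-1).$$

Moreover, $e_{n-1}(\zeta)=\frac{n-\zeta}n\,e_n(\zeta)$ and $e_{n-1}(\zeta-1)=-\frac\zeta n\,e_n(\zeta)$. Hence

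$$V_n(x)=\frac{\zeta(n-\zeta)}{n^2}\cdot n\left[U_{n-1}\Big(\frac{Nx+\frac12}n\Big)-U_{n-1}\Big(\frac{Nx-\frac12}n\Big)\right].$$

The first factor tends to $\frac14-x^2$. The second tends to $U'(x)$, since holomorphic functions converge together with their derivatives. For the same reason $W_n\to W$ on and near the diagonal as well as away from it. ∎

## 4. The hypergeometric form of the limit

**Proposition 4.1.** *Let the parameters be generic, with $\Re\Sigma>-1$, $\Sigma\ne0$ and $D\ne0$. Put $c_0=(zz'-ww')/\Sigma$. Let $\tau=1$ on $I_0$ and $\tau=\varrho$ on $I_\pm$. Then*

$$A=D^{-1}\,\tau\,U,\qquad B=\Gamma(\Sigma+1)\,\tau\,(\theta-c_0)U.\tag{4.1}$$

*Proof.* First let $x>0$. By (3.1), $\sum r_ju^{-j}=r_0F(-z-w,-z-w';z'-z+1;u^{-1})$. So (1.4) gives

$$G_z=r_0\,(x+\tfrac12)^{-w}\,|x-\tfrac12|^{-z}\,F(z'+w'+1,-z-w;z'-z+1;\tfrac12-x).\tag{4.2}$$

For $x>\frac12$, apply (1.5) with $a=z'+w'+1$, $b=z+w'+1$, $c=\Sigma+2$ and $\xi=\frac12-x$. The result is

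$$G_z+G_{z'}=\frac{(x+\frac12)^{-w}(x-\frac12)^{-z-z'-w'-1}}{\Gamma(\Sigma+2)}\,F\Big(z+w'+1,z'+w'+1;\Sigma+2;\frac1{\frac12-x}\Big).\tag{4.3}$$

Together with (3.2), these two formulas give the first identity in (4.1).

They hold without any restriction on $\Sigma$, because $|u|>1$. We may therefore use them with $(z,z')$ replaced by $(z-1,z'-1)$, a change that we mark by $\flat$. From the definition of $h_+$,

$$h_+^\flat(\zeta-1)-h_+^\flat(\zeta)=\big[(\zeta+w)(\zeta+w')-(\zeta-z)(\zeta-z')\big]h_+(\zeta)=\Sigma\,(\zeta-c_0)\,h_+(\zeta).$$

Taking residues at $z-j$ gives $r_j^\flat-r_{j-1}^\flat=\Sigma(z-j-c_0)r_j$, where $r_{-1}^\flat=0$. Multiply by $|u|^zu^{-j}$ and sum over $j$:

$$\Sigma\,(\theta-c_0)G_z=(1-u^{-1})\,|u|\,G_z^\flat=\frac{G_z^\flat}{|x-\frac12|}.$$

The same holds for $G_{z'}$. Thus $\Gamma(\Sigma+1)(\theta-c_0)U$ is obtained from (3.2) by replacing each $G$ with $\Gamma(\Sigma)G^\flat/|x-\frac12|$. By (4.2)$^\flat$ this is $S_{\rm in}$ on $(0,\frac12)$. By (4.3)$^\flat$ it is $R_{\rm out}/\varrho$ on $I_+$. This proves (4.1) for $x>0$.

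The identities extend to all of $I_0$ by analyticity. For $I_-$, formula (1.4) shows that $R_{\rm out}^*(-x)=R_{\rm out}(x)$ and $S_{\rm out}^*(-x)=-S_{\rm out}(x)$. The star combined with $x\mapsto-x$ preserves $\varrho$ and $D$, and changes the signs of $\theta$, $c_0$ and, on the outer intervals, $U$. So (4.1) on $I_-$ follows from its starred version on $I_+$. ∎

## 5. The correlation kernel of the process $\mathcal P$

*Proof of Theorem 1.2.* The constant $c_0$ cancels when (4.1) is substituted into the fraction in (1.2):

$$\frac{B(x)A(y)-A(x)B(y)}{x-y}=\frac{\Gamma(\Sigma+1)}D\,\tau(x)\tau(y)\,W(x,y).$$

By Proposition 3.1, the right-hand side is holomorphic in the parameters wherever $\Re\Sigma>-1$ and $D\ne0$. This is the extension announced in §1(c).

Now let the parameters be admissible. Since $\psi\tau^2=C_\epsilon\varrho$ on $I_\epsilon$, we have

$$K(x,y)=\sigma(x)\sqrt{M(x)M(y)}\;W(x,y).$$

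By Proposition 2.2 and Corollary 3.2, for distinct lattice points in a fixed compact subset of $\mathfrak X$,

$$N^m\operatorname{Prob}\{x_1,\dots,x_m\in\mathcal C_N\}=\det[K(x_i,x_j)]+o(1)\tag{5.1}$$

uniformly. For coinciding points the determinant vanishes.

Let $\varphi$ be a continuous function on $\mathfrak X^m$ with compact support. Let $\Xi(\omega)$ be the sum of $\varphi$ over all ordered $m$-tuples of distinct members of $\mathcal C(\omega)$. We have $\alpha_i^\pm,\beta_i^\pm\le\delta^\pm/i$, and the support of $\varphi$ stays away from $\pm\frac12$. So, locally in $\omega$, only boundedly many indices contribute, and $\Xi$ is continuous on $\Omega$.

The lattice $\mathfrak X_N$ has step $1/N$. By (5.1) and the convergence of Riemann sums,

$$\mathbb E\,\Xi(\omega_N(\lambda))\longrightarrow\int_{\mathfrak X^m}\varphi\,\det[K(x_i,x_j)]\,dx_1\cdots dx_m .\tag{5.2}$$

Relation (5.1) also bounds, uniformly in $N$, every factorial moment of the number of points of $\mathcal C_N$ in a compact set. Hence $\mathbb E\,\Xi(\omega_N(\lambda))^2$ is bounded, and the variables $\Xi(\omega_N(\lambda))$ are uniformly integrable.

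By Theorem 1.1, $\Xi$ is therefore $P$-integrable, and the left-hand side of (5.2) tends to $\int\Xi\,dP$. The equality of the two limits, for all $\varphi$, says that $\det[K(x_i,x_j)]$ is the $m$th correlation function of $\mathcal P$. ∎

**Remark 5.1.** The inner function has a direct meaning. In the strip,

$$U_n=\sum_tg(t)\,\frac{e_n(\zeta-t)}{e_n(\zeta)},\qquad \frac{e_n(\zeta-t)}{e_n(\zeta)}=\prod_{i=0}^{t-1}\frac{\zeta-i}{\zeta-n-1-i}\quad(t\ge0).$$

For $\Re x=0$ this ratio has modulus at most 1 and tends to $u^t$. By reflection the same is true for $t<0$. Hence on the imaginary axis

$$R_{\rm in}(x)=D^{-1}\sum_tg(t)u^t=\chi\big(\operatorname{diag}(u,1,1,\dots)\big).$$

Thus the kernel of the holes is, up to the factors $\sqrt M$, the divided Wronskian formed from the analytic continuation of $\chi|_{U(1)}$ and its derivative.
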